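\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\lk}{lk}
\newcommand{\ux}{(\underline{X},\underline{\ast})}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kf}{\mathcal{K}^f}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\kk}{\mathbf{k}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the colimit decomposition]{A short proof of the colimit
decomposition for the loop homology of polyhedral products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P35, 57S12; Secondary 16T05, 18A30.}
\keywords{polyhedral product, loop homology, amalgamated product,
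Mayer--Vietoris sequence}

\begin{document}

\begin{abstract}
Stanton and Vylegzhanin proved that the loop homology algebra of a polyhedral
product $\ux^\K$ is a colimit indexed by the flagification of $\K$. We give a
short proof, based on the K\"unneth theorem, one Mayer--Vietoris sequence and an
induction on degree. It covers weighted polyhedral products and flat loop
homology over any commutative ring, and it also yields the accompanying formula
for the Poincar\'e series.
\end{abstract}
\maketitle

\section{Introduction}

Polyhedral products connect homotopy theory with commutative algebra and
geometric group theory, and many of these connections pass through their loop
spaces. This paper concerns the way in which the loop homology algebra of a
polyhedral product is assembled from those of smaller ones.

We begin by recalling the construction. Fix a simplicial complex $\K$ with
vertex set $[m]=\{1,\dots,m\}$ and well-pointed spaces $X_1,\dots,X_m$, for
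instance pointed CW-complexes. For $\sigma\subseteq[m]$, let $\ux^\sigma$ consist
of the points of $\prod_i X_i$ whose coordinates outside $\sigma$ are basepoints.
The associated \emph{polyhedral product} is
\[
\ux^\K=\bigcup_{\sigma\in\K}\ux^\sigma .
\]
We write $\K_I$ for the full subcomplex on $I\subseteq[m]$. The
\emph{flagification} $\Kf$ is the complex whose faces are the sets of vertices
pairwise joined by edges of $\K$.

For flag $\K$, simply connected $X_i$ and field coefficients, Dobrinskaya
\cite{Do} and Cai \cite{Cai} identified $H_*(\Omega\ux^\K)$ with the graph
product of the algebras $H_*(\Omega X_i)$. Stanton and Vylegzhanin
\cite[Theorems 1.1 and 5.1]{SV} extended this to all $\K$. Their theorem is the
case of the following statement in which $\kk$ is a principal ideal domain and
the loop homology is free.

\begin{thm}[Theorem \ref{thm:colimit} in the text]
\label{thm:intro}
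Suppose that the $X_i$ are simply connected and that $H_*(\Omega\ux^\K;\kk)$ is
flat over a commutative ring $\kk$. Then the inclusions of full subcomplexes
induce an isomorphism
\[
\colim_{I\in\Kf}H_*(\Omega\ux^{\K_I};\kk)\xrightarrow{\ \cong\ }
H_*(\Omega\ux^\K;\kk),
\]
whether the colimit is formed in graded algebras or in graded Hopf algebras. The
same is true for weighted polyhedral products.
\end{thm}

As in \cite{SV}, and earlier in \cite{St}, we argue by induction on the number of
vertices. This reduces the theorem to a statement about a union $X=A\cup B$ in
which $A$, $B$ and $C=A\cap B$ are retracts: the loop homology of $X$ is the
amalgamated product of those of $A$ and $B$ over that of $C$. All the difficulty
lies in this statement. In \cite[Theorem 3.6]{SV} it is proved by describing both
algebras additively. The homotopy fibre of the retraction $X\to C$ is identified
with a wedge, the loop homology of a wedge is computed with Adams--Hilton models,
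and words in the amalgamated product are rewritten using left and right
splittings of fibrations with a section.

Our proof describes neither algebra. In place of the fibres of the retractions,
we use the homotopy fibres of the \emph{inclusions} $Y\to X$ for $Y=A,B,C$. The
homology of such a fibre is $H_*(\Omega X)/L_Y$, where $L_Y$ is the left ideal
generated by $H_{>0}(\Omega Y)$. The fibres over $A$ and $B$ cover the
contractible path space of $X$, so the Mayer--Vietoris sequence gives
\begin{equation}
\label{eqn:ideals}
L_A+L_B=H_{>0}(\Omega X),\qquad L_A\cap L_B=L_C.
\end{equation}
Degree by degree, the first identity shows that the map from the amalgamated
product is surjective, and the second that it is injective. No chain models or
rewriting of words are needed. The free product formula for a wedge is no longer
an ingredient, and follows as the case $C=\ast$.

The tools are classical. Combining the Mayer--Vietoris sequence of a path
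fibration with an induction on degree is a standard way to prove the
Bott--Samelson theorem \cite{BS}; see \cite[Section 4.J]{Ha}. Our algebraic
criterion, Lemma \ref{lmm:criterion}, is a graded analogue of the description of
free products of groups by augmentation ideals \cite{Co}, and Dicks \cite{Di}
studied related exact sequences for pushouts of rings. The closest topological
argument we know is that of Anjos and Granja \cite[Section 3]{AG}. They compute
the Pontryagin ring of certain amalgams of Lie groups by normal forms, and then
use the homology of the corresponding homotopy fibres to identify the
classifying space with a homotopy pushout. Our proof runs their second step in
the opposite direction.

The same two topological lemmas give the Poincar\'e series formula of
\cite[Theorem 1.2]{SV}, which we record as Theorem \ref{thm:series}.

Section \ref{sec:prelim} fixes conventions and checks the elementary properties
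of weighted polyhedral products that we use. Section \ref{sec:union} proves the
statement about unions of retracts, and Section \ref{sec:applications} applies it
to polyhedral products.

\section{Preliminary material}
\label{sec:prelim}

\subsection*{Loop homology}

Spaces are compactly generated and weak Hausdorff. Homology and unmarked tensor
products are taken over a commutative ring $\kk$ with unit. Algebras are
associative, unital and non-negatively graded. An algebra $R$ is
\emph{connected} if $R_0=\kk$, and $R^+$ denotes its part of positive degree.

For a simply connected pointed space $Y$, we write $\cH_Y=H_*(\Omega Y)$ for the
Pontryagin algebra, which is connected. We use the K\"unneth theorem in the
following form: if $H_*(Z')$ is flat, then the cross product
$H_*(Z)\otimes H_*(Z')\to H_*(Z\times Z')$ is an isomorphism. In particular, if
$\cH_Y$ is flat, the diagonal of $\Omega Y$ makes it a Hopf algebra, naturally in
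$Y$. If $Y$ is a retract of a simply connected space $X$, then $Y$ is simply
connected and $\cH_Y$ is a direct summand of $\cH_X$ as a $\kk$-module.

\subsection*{Weighted polyhedral products}

These spaces were introduced by So, Stanley and Theriault \cite{SST}; we use the
version considered in \cite{SV}. Equip each $X_i$ with \emph{power maps}, that is,
pointed self-maps $\rho^i_a$ for integers $a\geq1$ with $\rho^i_1=\mathrm{id}$
and $\rho^i_a\rho^i_b=\rho^i_{ab}$. A \emph{power sequence} $c$ consists of
positive integers $c_i^\sigma$, for $i\in[m]$ and $\sigma\in\K$, such that
$c_i^\sigma=1$ for $i\notin\sigma$, and $c_i^\tau$ divides $c_i^\sigma$ for
$\tau\subseteq\sigma$. For $\tau\subseteq\sigma$, let $\rho^{\sigma/\tau}$ be the
self-map of $\prod_iX_i$ given by $\rho^i_{c_i^\sigma/c_i^\tau}$ in the $i$-th
coordinate. It preserves every $\ux^\nu$, and
$\rho^{\tau/\nu}\rho^{\sigma/\tau}=\rho^{\sigma/\nu}$ for
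$\nu\subseteq\tau\subseteq\sigma$.

\begin{dfn}
Write $[x]_\sigma$ for the point $x$ of the summand $\ux^\sigma$ in
$\bigsqcup_{\sigma\in\K}\ux^\sigma$. The \emph{weighted polyhedral product}
$\ux^{\K,c}$ is the quotient of this disjoint union by the relations
\begin{equation}
\label{eqn:gluing}
[x]_\sigma=[\rho^{\sigma/\tau}x]_\tau\qquad
(\tau\subseteq\sigma\in\K,\ x\in\ux^\tau).
\end{equation}
When all $c_i^\sigma$ equal $1$, this is $\ux^\K$.
\end{dfn}

The next lemma is familiar for ordinary polyhedral products. In the weighted
case, part (3) comes from \cite[Section 5]{SST}.

\begin{lmm}
\label{lmm:basic}
Let $X_1,\dots,X_m$ be simply connected and well-pointed.
\begin{enumerate}
\item For a subcomplex $\cL\subseteq\K$, the map $\ux^{\cL,c}\to\ux^{\K,c}$ is a
closed cofibration. The assignment $\cL\mapsto\ux^{\cL,c}$ preserves unions and
intersections.
\item The space $\ux^{\K,c}$ is simply connected.
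\item For every $J\subseteq[m]$, the subspace $\ux^{\K_J,c}$ is a retract of
$\ux^{\K,c}$.
\end{enumerate}
\end{lmm}

\begin{proof}
For $\sigma\neq\varnothing$, the fat wedge
$T^\sigma=\bigcup_{\tau\subsetneq\sigma}\ux^\tau$ is path connected, and its
inclusion into the simply connected space $\ux^\sigma$ is a closed cofibration.
Adding the face $\sigma$ to a complex containing its boundary attaches
$\ux^\sigma$ along $T^\sigma$ by the maps \eqref{eqn:gluing}. These maps agree on
overlaps because $\rho^{\tau/\nu}\rho^{\sigma/\tau}=\rho^{\sigma/\nu}$. Adding
faces one at a time gives the cofibrations in (1), and gives (2) by van Kampen's
theorem. It also shows that $\ux^{\cL,c}$ is the disjoint union, as a set, of the
basepoint and the sets $\ux^\sigma\setminus T^\sigma$ for
$\varnothing\neq\sigma\in\cL$. This completes (1).

For (3), let $x_J$ be obtained from $x$ by replacing its coordinates outside $J$
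with basepoints, and send $[x]_\sigma$ to
$[\rho^{\sigma/(\sigma\cap J)}x_J]_{\sigma\cap J}$. Both sides of
\eqref{eqn:gluing} go to the class of
$[\rho^{\sigma/(\tau\cap J)}x_J]_{\tau\cap J}$, so this defines a map
$\ux^{\K,c}\to\ux^{\K_J,c}$. It fixes $[x]_\sigma$ whenever $\sigma\subseteq J$.
\end{proof}

\section{Loop homology of a union of retracts}
\label{sec:union}

In this section, we show that loop homology turns a union of retracts into an
amalgamated product. Throughout, $X$ is a simply connected pointed space.

\subsection*{Homotopy theoretic input}

For a subspace $Y\subseteq X$ containing the basepoint, let $E_Y$ be the space of
paths in $X$ which start at the basepoint and end in $Y$. This is the homotopy
fibre of $Y\to X$, and $E_X$ is contractible. Let $j\colon\Omega X\to E_Y$ be the
inclusion.

\begin{lmm}
\label{lmm:fibre}
Suppose that $Y$ is a retract of $X$ and that $\cH_Y$ is flat. Then
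$\cH_X\cong H_*(E_Y)\otimes\cH_Y$, and there is a short exact sequence
\[
0\longrightarrow\cH_X\otimes_{\cH_Y}\cH_Y^+\longrightarrow\cH_X
\xrightarrow{\ j_*\ }H_*(E_Y)\longrightarrow0
\]
whose first map is multiplication.
\end{lmm}

\begin{proof}
Let $r\colon X\to Y$ be a retraction, and denote the reverse of a path by a bar.
For $\gamma\in E_Y$, the paths $\gamma$ and $r\gamma$ have the same endpoints, so
$s(\gamma)=\gamma\cdot\overline{r\gamma}$ is a loop. Define
\[
\mu\colon E_Y\times\Omega Y\to\Omega X,\qquad
\mu(\gamma,\omega)=s(\gamma)\cdot\omega=\gamma\cdot\overline{r\gamma}\cdot\omega.
\]
The tail $\overline{r\gamma}\cdot\omega$ lies in $Y$, so shortening it gives a
homotopy from $j\circ\mu$ to the projection onto $E_Y$. Cancelling
$r\gamma\cdot\overline{r\gamma}$ gives a homotopy from $\Omega r\circ\mu$ to the
projection onto $\Omega Y$. In the other direction, $\mu\circ(j,\Omega r)$ sends a
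loop $\lambda$ to $\lambda\cdot\overline{r\lambda}\cdot r\lambda$, so it is
homotopic to the identity. Hence $\mu$ is a homotopy equivalence with inverse
$(j,\Omega r)$.

By the K\"unneth theorem, $e\otimes y\mapsto s_*(e)y$ is an isomorphism
$H_*(E_Y)\otimes\cH_Y\to\cH_X$ of right $\cH_Y$-modules. Under this isomorphism,
$j_*$ is the projection onto $H_*(E_Y)\otimes\kk$, and
$\cH_X\otimes_{\cH_Y}\cH_Y^+\to\cH_X$ is the inclusion of the complementary
summand $H_*(E_Y)\otimes\cH_Y^+$.
\end{proof}

From now on, $X$ is the union of closed subspaces $A$ and $B$, the intersection
$C=A\cap B$ contains the basepoint, and $C\to A$ and $C\to B$ are cofibrations.
The next lemma is the homological form of the standard gluing property of
homotopy fibres.

\begin{lmm}
\label{lmm:MV}
For $n\geq1$, the inclusions induce an isomorphism
$H_n(E_C)\to H_n(E_A)\oplus H_n(E_B)$.
\end{lmm}

\begin{proof}
We have $E_A\cup E_B=E_X$ and $E_A\cap E_B=E_C$. As $E_X$ is contractible, it is
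enough to know that this cover has a Mayer--Vietoris sequence.

Let $M=A\cup(C\times[0,1])\cup B$ be the double mapping cylinder, with open
subsets $U=M\setminus B$ and $V=M\setminus A$. The projection $M\to X$ is a
homotopy equivalence, and so are its restrictions $U\to A$, $V\to B$ and
$U\cap V\to C$. Pull the path fibration $E_X\to X$ back to $M$. The parts lying
over $M$, $U$, $V$ and $U\cap V$ map by weak equivalences to $E_X$, $E_A$, $E_B$
and $E_C$, since weak equivalences are preserved by pullback along a fibration.
The Mayer--Vietoris sequence of the resulting open cover is the required one.
\end{proof}

\subsection*{Algebraic input}

Let $S_A\leftarrow S_C\to S_B$ be maps of connected algebras, and let $R$ be a
connected algebra completing them to a commutative square. There is a complex,
natural in $R$,
\begin{equation}
\label{eqn:complex}
R\otimes_{S_C}S_C^+\xrightarrow{\ \alpha_R\ }
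(R\otimes_{S_A}S_A^+)\oplus(R\otimes_{S_B}S_B^+)
\xrightarrow{\ \beta_R\ }R^+\longrightarrow0,
\end{equation}
where $\alpha_R(x\otimes y)=(x\otimes y,-x\otimes y)$ and $\beta_R$ is
multiplication on each summand.

\begin{lmm}
\label{lmm:criterion}
If \eqref{eqn:complex} is exact, then the map
$\varphi\colon Q\to R$ from the pushout of algebras $Q=S_A\ast_{S_C}S_B$ is an
isomorphism.
\end{lmm}

\begin{proof}
The algebra $Q$ is connected and is generated by the images of $S_A^+$ and
$S_B^+$. Thus $\varphi$ is bijective in degree $0$, and $\beta_Q$ is surjective.

Let $n\geq1$, and assume that $\varphi$ is bijective in degrees below $n$. For
$S=S_A,S_B,S_C$, the degree $n$ part of $Q\otimes_SS^+$ involves only elements of
$Q$ of degree below $n$, both in its generators $x\otimes y$ and in its relations
$xz\otimes y=x\otimes zy$, because $y$ has positive degree. The same holds for
$R$. So, in degree $n$, the map $\varphi$ identifies the first two terms of
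\eqref{eqn:complex} for $Q$ with those for $R$. After this identification,
$\alpha_Q=\alpha_R$ and $\varphi\beta_Q=\beta_R$ in degree $n$.

Since $\beta_R$ is surjective, $\varphi$ is surjective in degree $n$. Suppose that
$q\in Q_n$ has $\varphi(q)=0$, and write $q=\beta_Q(u)$. Then $\beta_R(u)=0$, so
$u=\alpha_R(w)=\alpha_Q(w)$ for some $w$. Hence $q=\beta_Q\alpha_Q(w)=0$.
\end{proof}

\subsection*{The pushout theorem}

\begin{thm}
\label{thm:pushout}
Let $X=A\cup B$ and $C=A\cap B$ be as above. Suppose that $A$, $B$ and $C$ are
retracts of $X$ with flat loop homology. Then the inclusions induce an
isomorphism of algebras
\[
\cH_A\ast_{\cH_C}\cH_B\xrightarrow{\ \cong\ }\cH_X.
\]
\end{thm}

\begin{proof}
For $Y=A,B,C$, let $L_Y=\Ker(j_*\colon\cH_X\to H_*(E_Y))$. By Lemma
\ref{lmm:fibre}, multiplication identifies $\cH_X\otimes_{\cH_Y}\cH_Y^+$ with
$L_Y\subseteq\cH_X^+$, and $H_*(E_Y)=\cH_X/L_Y$. Lemma \ref{lmm:MV} therefore says
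that
\[
\cH_X^+/L_C\longrightarrow\cH_X^+/L_A\oplus\cH_X^+/L_B
\]
is bijective. Surjectivity gives $L_A+L_B=\cH_X^+$, and injectivity gives
$L_A\cap L_B=L_C$. These are the identities \eqref{eqn:ideals}. They say that
\[
L_C\xrightarrow{\ x\mapsto(x,-x)\ }L_A\oplus L_B\xrightarrow{\ +\ }
\cH_X^+\longrightarrow0
\]
is exact. This is the complex \eqref{eqn:complex} for $R=\cH_X$ and $S_Y=\cH_Y$,
so Lemma \ref{lmm:criterion} applies.
\end{proof}

\begin{rmk}
Theorem \ref{thm:pushout} covers the homotopy pushouts treated in
\cite[Theorem 3.6(2)]{SV}, where $C\to A$ and $C\to B$ are only assumed to have
left homotopy inverses. Replace both maps by cofibrations. The homotopy extension
property then makes the left inverses strict, and so $A$, $B$ and $C$ are
retracts of the pushout.
\end{rmk}

\section{Applications to polyhedral products}
\label{sec:applications}

In this section, we deduce Theorem \ref{thm:intro} and the formula for the
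Poincar\'e series. Let $X_1,\dots,X_m$ be simply connected well-pointed spaces
with power maps, and let $c$ be a power sequence. For $J\subseteq[m]$, put
\[
W_J=\ux^{\K_J,c},\qquad \cH_J=H_*(\Omega W_J).
\]
By Lemma \ref{lmm:basic}, each $W_J$ is simply connected and is a retract of
$W_{[m]}$. In particular, every $\cH_J$ is flat if $\cH_{[m]}$ is.

Suppose that $J\notin\Kf$. Then there are distinct $a,b\in J$ with
$\{a,b\}\notin\K$. No face of $\K$ contains both $a$ and $b$, so Lemma
\ref{lmm:basic} gives
\begin{equation}
\label{eqn:union}
W_J=W_{J\setminus a}\cup W_{J\setminus b},\qquad
W_{J\setminus a}\cap W_{J\setminus b}=W_{J\setminus\{a,b\}},
\end{equation}
where all inclusions are closed cofibrations admitting retractions. This is the
situation of Section \ref{sec:union}.

\subsection*{The colimit decomposition}

\begin{thm}
\label{thm:colimit}
If $H_*(\Omega\ux^{\K,c})$ is flat over $\kk$, then the inclusions of full
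subcomplexes induce an isomorphism
\[
\colim_{I\in\Kf}H_*(\Omega\ux^{\K_I,c})\xrightarrow{\ \cong\ }
H_*(\Omega\ux^{\K,c}).
\]
The colimit may be formed in graded algebras or in graded Hopf algebras, and the
isomorphism is natural for inclusions of simplicial complexes.
\end{thm}

\begin{proof}
We show by induction on $|J|$ that $\cH_J$ is the colimit, in algebras, of the
$\cH_I$ with $I\in\Kf_J$. If $J\in\Kf$, then $J$ is the terminal object of the
indexing poset and there is nothing to prove.

Otherwise, choose $a,b$ as in \eqref{eqn:union}. Every face of $\Kf_J$ omits $a$
or $b$. So a compatible family of algebra maps $\cH_I\to R$ indexed by $\Kf_J$ is
the same as a pair of compatible families, indexed by $\Kf_{J\setminus a}$ and
$\Kf_{J\setminus b}$, which agree on $\Kf_{J\setminus\{a,b\}}$. By induction, this
is the same as a pair of maps $\cH_{J\setminus a}\to R$ and
$\cH_{J\setminus b}\to R$ which agree on $\cH_{J\setminus\{a,b\}}$. By Theorem
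\ref{thm:pushout}, it is the same as a map $\cH_J\to R$. This completes the
induction, and $J=[m]$ gives the statement for algebras.

Now let $R$ be a Hopf algebra, and let $f\colon\cH_{[m]}\to R$ be the algebra map
induced by a compatible family of Hopf algebra maps. The algebra maps $\Delta f$
and $(f\otimes f)\Delta$ agree on every $\cH_I$ with $I\in\Kf$, so they are equal.
Likewise $f$ preserves the counit. Thus $f$ is a map of Hopf algebras, and
$\cH_{[m]}$ is also the colimit in that category. Naturality holds because all
the maps involved are induced by inclusions of spaces.
\end{proof}

\subsection*{Poincar\'e series}

For a graded free module $V$ of finite rank in each degree, write
$P(V)=\sum_n\operatorname{rank}(V_n)t^n$. If the $X_i$ are CW-complexes of finite
type, the finiteness assumption below holds automatically by Serre's finiteness
theorem for loop homology.

\begin{thm}
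\label{thm:series}
Suppose that $\kk$ is a principal ideal domain and that $\cH_{[m]}$ is free of
finite rank in each degree. Then
\[
\frac1{P(\cH_{[m]})}
=\sum_{J\in\Kf}\sum_{I\subseteq J}\frac{(-1)^{|J\setminus I|}}{P(\cH_I)}
=\sum_{I\in\Kf}\frac{1-\chi(\lk_{\Kf}I)}{P(\cH_I)}.
\]
\end{thm}

\begin{proof}
Write the decomposition \eqref{eqn:union} as $X=A\cup B$, $C=A\cap B$. For
$Y=A,B,C$, Lemma \ref{lmm:fibre} shows that $H_*(E_Y)$ is a direct summand of
$\cH_X$, hence free, with Poincar\'e series $P(\cH_X)/P(\cH_Y)$. By Lemma
\ref{lmm:MV},
\[
P(H_*(E_A))+P(H_*(E_B))-P(H_*(E_C))=1.
\]
Put $p_I=1/P(\cH_I)$. Dividing by $P(\cH_X)$, we find that
\begin{equation}
\label{eqn:four}
p_I-p_{I\setminus a}-p_{I\setminus b}+p_{I\setminus\{a,b\}}=0
\end{equation}
whenever $a,b\in I$ are distinct and $\{a,b\}\notin\K$.

Let $q_J=\sum_{I\subseteq J}(-1)^{|J\setminus I|}p_I$, so that
$p_{[m]}=\sum_{J\subseteq[m]}q_J$ by M\"obius inversion. If $J\notin\Kf$, choose
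such a pair $a,b$ in $J$. The terms of $q_J$ fall into groups of four which
cancel by \eqref{eqn:four}, so $q_J=0$. This proves the first equality. The
second follows by collecting the coefficient of $p_I$, which is
$\sum_{\sigma\in\lk_{\Kf}I}(-1)^{|\sigma|}=1-\chi(\lk_{\Kf}I)$.
\end{proof}

\end{document}
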